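\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\Chr}{\mathrm{Chr}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\coll}{\mathrm{Coll}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\rest}{\restriction}
\newcommand{\cat}{{}^\frown}
\newcommand{\bbB}{\mathbb{B}}
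\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calY}{\mathcal{Y}}

\title{A two-cardinal gap for the coloring number of uncountable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coloring number; Chromatic number; Incompactness; Martin's Maximum; Namba forcing}
\subjclass[2020]{03E05, 03E35, 05C15, 05C63}

\begin{document}

\begin{abstract}
Lambie-Hanson and Rinot proved that a graph has coloring number at most $\mu^{++}$ if all of its smaller subgraphs have coloring number at most $\mu$. We show that this bound can be attained. Relative to a supercompact cardinal, GCH is consistent with the existence of a graph of size $\aleph_{\om+1}$ whose chromatic, list-chromatic and coloring numbers are $\aleph_2$, while every smaller subgraph has countable coloring number. Without GCH, we attain the bound for an arbitrary regular $\mu$.
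\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are simple and undirected, and the size $|X|$ of a graph $X$ is the number of its vertices. A coloring of the vertices is \emph{good} if adjacent vertices receive different colors.

\begin{define}
Let $X$ be a graph.
\begin{enumerate}
\item The \emph{chromatic number} $\Chr(X)$ is the least number of colors in a good coloring of $X$.
\item The \emph{list-chromatic number} $\List(X)$ is the least $\ka$ such that, whenever each vertex is given a list of $\ka$ colors, a good coloring can be chosen from the lists.
\item The \emph{coloring number} $\col(X)$ is the least $\ka$ such that, in some well-ordering of $X$, each vertex has fewer than $\ka$ earlier neighbors.
\end{enumerate}
\end{define}

We always have $\Chr(X)\le\List(X)\le\col(X)$. Our concern is how far these numbers can exceed their values on the smaller subgraphs.

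\begin{define}[\cite{LHR}]
A graph $X$ is \emph{$(\mu,\theta)$-coloring} if $\col(X)=\theta$ and $\col(Y)\le\mu$ for every subgraph $Y$ with $|Y|<|X|$. Using $\Chr$ in place of $\col$ gives the \emph{$(\mu,\theta)$-chromatic} graphs.
\end{define}

For the chromatic number the gap can be large. Baumgartner \cite{Baum} forced an $(\om,\om_2)$-chromatic graph of size $\om_2$, and Rinot \cite{Rinot} obtained arbitrarily large gaps from square principles and GCH. For the coloring number, a non-reflecting stationary set of ordinals of cofinality $\om$ gives an $(\om,\om_1)$-coloring graph. However, Lambie-Hanson and Rinot \cite{LHR} proved in $\ZFC$ that $\theta\le\mu^{++}$ for every $(\mu,\theta)$-coloring graph with $\mu$ infinite. They lowered the bound to $\mu^+$ under additional hypotheses, for instance for graphs of size $\le\aleph_{\om+1}$ under $(\aleph_{\om+1},\aleph_\om)\twoheadrightarrow(\aleph_1,\aleph_0)$. Their work leaves the following problem open.

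\begin{question}\label{mainq}
Can there be a $(\mu,\mu^{++})$-coloring graph for an infinite cardinal $\mu$? Or does the bound $\mu^+$ follow from $\ZFC$?
\end{question}

We show that such graphs can exist. In our first theorem even the chromatic number jumps by two cardinals. Here $\MM$ denotes Martin's Maximum.

\begin{thm}\label{thm1}
Suppose $\MM$ holds and $2^\theta=\theta^+$ for all $\theta\ge\om_1$. Let $\la$ be a singular cardinal of cofinality $\om$. Then some poset which adds no new $\om$-sequences and collapses only $\om_2$ forces GCH together with the existence of a graph $X$ of size $\la^+$ such that:
\begin{enumerate}
\item $\Chr(X)=\List(X)=\col(X)=\om_2$.
\item $\col(Y)\le\om$ for every subgraph $Y$ of size $<\la^+$.
\end{enumerate}
In particular, if a supercompact cardinal is consistent with $\ZFC$, then so is GCH with an $(\om,\om_2)$-coloring graph of size $\aleph_{\om+1}$.
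\end{thm}

A second construction works for every regular cardinal, but does not give GCH.

\begin{thm}\label{thm2}
Suppose GCH holds, $\mu$ is an infinite regular cardinal, and there is a supercompact cardinal above $\mu$. Then some $\mu$-closed poset forces that there is a $(\mu,\mu^{++})$-coloring graph of size $\mu^{+\mu+1}$.
\end{thm}

The sizes $\aleph_{\om+1}$ and $\mu^{+\mu+1}$ are the least possible (Proposition \ref{size}).

The closest earlier constructions are those of Hajnal, Juh\'asz and Shelah \cite{HJS1,HJS2}. From a supercompact cardinal they obtained a stationary $S\subseteq\mu^{+\mu+1}$ and sets $A_\delta\in[\delta]^{\mu^+}$ ($\delta\in S$) with pairwise intersections of size $<\mu$. Joining $\delta$ to the points of $A_\delta$ gives a graph of coloring number $\mu^{++}$, but this does not answer Question \ref{mainq}. For $\mu=\om$ the last step in \cite{HJS2} is the Levy collapse of a supercompact cardinal to $\om_2$, after which every graph of uncountable coloring number has such a subgraph of size $\om_1$ (see \cite[Section 2]{Usuba}).

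Our main tool comes from Usuba \cite[Section 5]{Usuba}, who used it to separate reflection principles for $\List$ and $\col$. He forces with conditions living on countable \emph{complete} sets, which are sets of vertices that contain, among other things, every vertex with infinitely many neighbors in them. Such a forcing need not be $\sigma$-closed, but a generic sequence over a model with a complete trace has a lower bound. Usuba obtains complete sets from the assumption that small subgraphs have countable coloring number. We go in the other direction, and use a chain of complete sets to prove that a limit of conditions still has countable coloring number. The main work is to find enough sets with a strong form of completeness after Namba forcing.

Combining $\MM$ with Namba forcing at a singular cardinal is an idea of Magidor (see \cite{CM}), and Jakob and Levine \cite{JL} used a Namba forcing to produce non-approachable points. Other borrowed arguments are credited where they occur.

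Section \ref{sec2} collects the facts that we quote. Section \ref{sec3} introduces a poset used in both constructions, and Section \ref{sec4} is devoted to complete sets. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec5} and \ref{sec6}.

\section{Preliminaries}\label{sec2}

$\Theta$ always denotes a sufficiently large regular cardinal. Stronger conditions are smaller. A poset is \emph{$\ka$-closed} if descending sequences of length $<\ka$ have lower bounds. For a countable $N\prec\calH_\Theta$, an \emph{$N$-generic sequence} is a descending $\om$-sequence of conditions in $N$ which meets every dense open set in $N$.

Our games have length $\om$, and Player II wins exactly when she is always able to move. Such games are determined by the Gale--Stewart theorem.

\begin{fact}[Erd\H os--Hajnal \cite{EH}]\label{EH}
For a graph $X$ and an infinite cardinal $\mu$, we have $\col(X)\le\mu$ if and only if there is $f:X\to[X]^{<\mu}$ such that $u\in f(v)$ or $v\in f(u)$ for every edge $\{u,v\}$.
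\end{fact}

The next observation is in the spirit of \cite[Section 2.2]{LHR}, and we claim no novelty for it. It only serves to show that our graphs are as small as possible.

\begin{prop}\label{size}
If $\mu$ is infinite and $X$ is $(\mu,\mu^{++})$-coloring, then $|X|=\la^+$ for some $\la>\mu$ with $\cf(\la)=\cf(\mu)$.
\end{prop}
\begin{proof}
The cardinal $\ka=|X|\ge\mu^{++}$ is regular by singular compactness \cite{Shelah}. Let $\ka$ be the vertex set. Since $\col(X)>\mu^+$, for stationarily many $\delta<\ka$ some $v\ge\delta$ has $\mu^+$ neighbors below $\delta$ (see \cite[Section 2]{Usuba}). Take such $\delta$ and $v$ with $\delta=N\cap\ka$, where $X,\mu\in N\prec\calH_\Theta$. Some $\beta<\delta$ contains $\mu$ neighbors of $v$.

Let $Z\in N$ be a subset of $\ka$ with $|Z|^+<\ka$. At most $|Z|$ vertices have $\mu$ neighbors in $Z$, since otherwise Fact \ref{EH} gives a subgraph of size $|Z|^+$ with coloring number $>\mu$. All these vertices lie in $N$, so $v$ has fewer than $\mu$ neighbors in $Z$. It follows that $\ka=\la^+$ for $\la=|\beta|$. In $N$, write $\beta$ as an increasing union of $\cf(\la)$ sets of size $<\la$. Each of them contains fewer than $\mu$ neighbors of $v$, so $\cf(\la)=\cf(\mu)$.
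\end{proof}

\begin{fact}\label{MM}
\begin{enumerate}
\item (\cite{FMS}) If a supercompact cardinal is consistent, then so is $\MM$ together with $2^\theta=\theta^+$ for all $\theta\ge\om_1$.
\item (\cite[Theorem 2.53]{Woodin}) Assume $\MM$. Let $\bbQ$ preserve stationary subsets of $\om_1$, and let $q\in\bbQ$ and $x\in\calH_\Theta$. Then there are $N\prec\calH_\Theta$ of size $\om_1$ with $\om_1\cup\{\bbQ,q,x\}\subseteq N$, and a filter on $\bbQ$ which contains $q$ and meets $D\cap N$ for every dense $D\in N$.
\end{enumerate}
\end{fact}

\begin{fact}\label{sc}
Let $\ka$ be supercompact and $\mu<\ka$ regular.
\begin{enumerate}
\item (Laver \cite{Laver}) After some $\mu$-closed forcing of size $\ka$, the cardinal $\ka$ is supercompact and stays so under every $\ka$-directed closed forcing.
\item (Magidor \cite{Magidor}) For $\Theta>\ka$ and $x\in V_\Theta$, there are $\bar\Theta<\ka$ and an elementary $\pi:V_{\bar\Theta}\to V_\Theta$ which has $x$ in its range and maps its critical point to $\ka$.
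\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorem 2.2]{HJS2}}]\label{HJS}
Let $\nu$ be a singular cardinal with $\cf(\nu)=\mu$ and $\nu^{<\mu}=\nu$. There is a $\mu$-closed $\nu^+$-c.c.\ poset of size $\le 2^\nu$ which collapses $\nu$ to $\mu$ and adds an unbounded $A\subseteq\nu^+$ such that $|A\cap H|<\mu$ for every ground model set $H\subseteq\nu^+$ of size $<\nu$.
\end{fact}

\section{Forcing notion adding an almost free ladder system}\label{sec3}

In this section $\la$ is a singular cardinal with $2^\la=\la^+$. Fix an increasing sequence $\seq{\la_n\mid n<\cf(\la)}$ of regular cardinals with limit $\la$ and $\la_0\ge\om_2$, and an infinite regular cardinal $\chi\le\la_0$.

A subset of $\la^+$ is \emph{small} if it has size $<\la$. Let $\seq{x_\alpha\mid\alpha<\la^+}$ enumerate the small sets. Write each $\beta<\la^+$ as the union of a $\subseteq$-increasing sequence $\seq{e^\beta_n\mid n<\cf(\la)}$ with $|e^\beta_n|\le\la_n$, and put
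\[
U^\beta_n=\bigcup\{x_\alpha\mid\alpha\in e^\beta_n,\ |x_\alpha|\le\la_n\}.
\]
The sets $U^\beta_n$ are small, and
\begin{equation}\label{cover}
\text{if $\alpha<\beta$, then $x_\alpha\subseteq U^\beta_n$ for some $n$.}
\end{equation}

\begin{define}\label{ladder}
\begin{enumerate}
\item Let $\delta<\la^+$, and let $\nu<\la_0$ be an infinite cardinal. A \emph{ladder of type $\nu$ on $\delta$} is a function $a:\nu^+\times\om_2\to\delta$ such that the \emph{blocks} $a[i]=\{a(i,j)\mid j<\om_2\}$ ($i<\nu^+$) are pairwise disjoint, and each $x_\alpha$ with $\alpha<\delta$ meets fewer than $\nu$ blocks.
\item A \emph{ladder system} is a function $p$ with $\dom(p)\subseteq\la^+$ such that each $p(\delta)$ is a ladder on $\delta$. We write $\nu_\delta$ for the type of $p(\delta)$.
\item A ladder system $p$ is \emph{$\chi$-free} if there are \emph{exceptional sets} $I_\delta\in[\nu_\delta^+]^{<\nu_\delta}$ ($\delta\in\dom(p)$) such that for every ordinal $\alpha$,
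\[
|\{\delta\in\dom(p)\mid\alpha\in p(\delta)[i]\text{ for some }i\notin I_\delta\}|<\chi.
\]
\end{enumerate}
\end{define}

We use blocks rather than points only in order to keep the chromatic number large when $\om_2$ is collapsed at the end of Section \ref{sec5}.

For a ladder system $p$, an ordinal $\beta<\la^+$ and a set $M\subseteq\la^+$, let
\[
W^\beta_n=\{\beta\}\cup\bigcup\{\ran(p(\varepsilon))\mid\varepsilon\in e^\beta_n\cap\dom(p)\},
\qquad W_n(M)=\bigcup_{\beta\in M}W^\beta_n.
\]
The set $W^\beta_n$ has size $\le\la_n$, increases with $n$, and depends only on $p\rest\beta$. The following lemma is our criterion for freeness at limits.

\begin{lemma}\label{limit}
Let $p$ be a ladder system, and $\seq{M_\xi\mid\xi<\tau}$ a $\subseteq$-increasing continuous sequence of bounded subsets of $\la^+$. Put $\gamma_\xi=\sup(M_\xi)$. Suppose that $\dom(p)\subseteq\sup_{\xi<\tau}\gamma_\xi$, and that for every $\xi<\tau$:
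\begin{enumerate}
\item $p\rest\gamma_\xi$ is $\chi$-free.
\item For all $n$ and $\delta\in\dom(p)\setminus\gamma_\xi$, the set $W_n(M_\xi)$ meets fewer than $\nu_\delta$ blocks of $p(\delta)$.
\end{enumerate}
Then $p$ is $\chi$-free.
\end{lemma}
\begin{proof}
For $\delta\in\dom(p)$ let $\xi(\delta)$ be the least $\xi$ with $\delta<\gamma_\xi$. By continuity it is $0$ or a successor. Choose $h(\delta)<\cf(\la)$ such that $\delta\in e^\beta_{h(\delta)}$ for some $\beta\in M_{\xi(\delta)}$. Then $\ran(p(\delta))\subseteq W_{h(\delta)}(M_{\xi(\delta)})$.

Fix exceptional sets for each $p\rest\gamma_\xi$. Let $I_\delta$ be the exceptional set of $\delta$ in $p\rest\gamma_{\xi(\delta)}$, enlarged in the case $\xi(\delta)=\xi+1$ by the indices of all blocks of $p(\delta)$ which meet $W_{h(\delta)}(M_\xi)$. By (2), $|I_\delta|<\nu_\delta$.

Given $\alpha$, let $D$ be the set of all $\delta$ with $\alpha\in p(\delta)[i]$ for some $i\notin I_\delta$. Suppose $\varepsilon,\delta\in D$ and $\xi(\varepsilon)<\xi(\delta)=\xi+1$. Then $\alpha\in W_{h(\varepsilon)}(M_\xi)$ but $\alpha\notin W_{h(\delta)}(M_\xi)$, so $h(\delta)<h(\varepsilon)$. As there is no infinite descending sequence of ordinals, the function $\delta\mapsto\xi(\delta)$ takes only finitely many values on $D$. It takes each value fewer than $\chi$ times, hence $|D|<\chi$.
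\end{proof}

\begin{define}
A condition of $\bbP_\chi$ is a $\chi$-free ladder system $p$ together with an ordinal $\hgt(p)<\la^+$, its \emph{height}, such that $\dom(p)\subseteq\hgt(p)$. Let $q\le p$ if $\hgt(q)\ge\hgt(p)$ and $q\rest\hgt(p)=p$.
\end{define}

A condition can be extended by raising its height without adding ladders. Also, if $a$ is a ladder on $\delta=\hgt(p)$, then $p\cup\{\seq{\delta,a}\}$ with height $\delta+1$ is a condition, which we denote by $p\cat a$. The union of a chain of conditions is given the supremum of their heights.

Let $\seq{p_\zeta\mid\zeta\le\xi}$ be a descending sequence of conditions with $\xi<\la$, and put
\[
M_\xi=\{\hgt(p_0)\}\cup\{\hgt(p_{\zeta+1})\mid\zeta<\xi\}.
\]
The sets $W_n(M_\xi)$, computed from $p_\xi$, are small. Let $p_\xi^+$ be obtained from $p_\xi$ by raising the height to the least $\beta>\hgt(p_\xi)$ such that all these sets belong to $\{x_\alpha\mid\alpha<\beta\}$. Thus $p_\xi^+$ depends on the whole sequence.

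\begin{lemma}\label{closure}
\begin{enumerate}
\item Let $\tau<\la$ be a limit ordinal and $\seq{p_\xi\mid\xi<\tau}$ a sequence in $\bbP_\chi$, with unions at limit stages, such that $p_{\xi+1}\le p_\xi^+$ for all $\xi<\tau$. Then $\bigcup_{\xi<\tau}p_\xi$ is a condition.
\item $\bbP_\chi$ has size $\la^+$ and adds no new $\la$-sequences.
\item $\bbP_\chi$ is $\chi$-directed closed.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). The sequence $\seq{M_\xi\mid\xi<\tau}$ is continuous and $\sup(M_\xi)=\hgt(p_\xi)$. If $\delta\ge\hgt(p_\xi)$ carries a ladder in the union, then $\delta\ge\hgt(p_\xi^+)$, so each $W_n(M_\xi)$ is $x_\alpha$ for some $\alpha<\delta$. Hence Lemma \ref{limit} applies.

(2). The size is $\la^+$ because $2^\la=\la^+$. By (1), we can meet fewer than $\la$ dense open sets one after another, so no new sequences of length $<\la$ are added. Since $\la$ is singular, the same holds for length $\la$.

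(3). A directed set of conditions is a chain. If it has size $<\chi$, take the exceptional set of each $\delta$ from some member of the chain whose domain contains $\delta$. The regularity of $\chi$ shows that the union is $\chi$-free.
\end{proof}

For a generic $G\subseteq\bbP_\chi$ we write $\bigcup G=\seq{a_\delta\mid\delta\in S}$. Every proper initial segment of this system is $\chi$-free. What remains to be shown is that $S$ is large. Ladders are hard to find: by \eqref{cover}, a ladder on $\delta$ must almost avoid every small set indexed below $\delta$.

\section{Complete sets}\label{sec4}

In this section we assume that $\cf(\la)=\om$ and that $2^\theta=\theta^+$ for all $\theta\ge\om_1$. We choose the $\la_n$ so that $\ka_n:=\la_n^{++}\le\la_{n+1}$, and we let $\bbP=\bbP_\om$. The filter $G$ is $(V,\bbP)$-generic. In all further extensions, $\la^+$ and ``small'' keep the meaning they have in $V$, which is also their meaning in $V[G]$. The sets $W^\beta_n$ are computed from $\bigcup G$, and each of them lies in $V$.

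\begin{define}
$\bbL$ is the set of all trees $T\subseteq\bigcup_{m<\om}\prod_{k<m}\ka_k$ having a node $s$, the \emph{stem}, such that every node is comparable with $s$, and every $t\in T$ with $s\subseteq t$ has $\ka_{|t|}$ immediate successors in $T$. The order is inclusion. An extension with the same stem is \emph{direct}. We write $T_t$ for the set of nodes of $T$ comparable with $t$, and $b$ for the generic branch.
\end{define}

This Namba forcing is the same in $V$ and in $V[G]$. We use fusion in the following form. Suppose $T^*\in\bbL$ has stem $s$, and to each $t\in T^*$ extending $s$ we have attached a condition $T^t$ with stem $t$, so that $T^u\le T^t$ whenever $t\subseteq u$. Then $T^*_t\le T^t$ for every such $t$.

\begin{lemma}\label{bound}
In $V[G]$, if $T\Vdash\dot\alpha<\la^+$, then some direct extension of $T$ forces $\dot\alpha<\beta$ for some fixed $\beta<\la^+$.
\end{lemma}
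\begin{proof}
Call a node $t$ extending the stem \emph{good} if $T_t$ has such a direct extension. If $\ka_{|t|}$ immediate successors of $t$ are good, then so is $t$, by taking the union of the witnessing trees. So if the stem is not good, there is a direct extension $T'$ of $T$ without good nodes. But the stem of an extension of $T'$ deciding $\dot\alpha$ is good.
\end{proof}

Call a family $\calY$ of non-empty finite subsets of $\la^+$ \emph{unbounded} if $\{\min(y)\mid y\in\calY\}$ is unbounded in $\la^+$. An extension of $V$ has the \emph{avoidance property} if, in that extension, every unbounded family has a countable subfamily $\calY'$ such that each small set is disjoint from some member of $\calY'$.

\begin{lemma}\label{avoid}
$V[G][b]$ has the avoidance property.
\end{lemma}
\begin{proof}
In $V[G]$, let $T$ with stem $s$ force that $\dot\calY$ is unbounded. We build a fusion with $T^s=T$. Given $T^t$, go through the immediate successors $u$ of $t$ in $T^t$ in increasing order. For each $u$, use Lemma \ref{bound} to choose a bounded interval $J_u\subseteq\la^+$ above those chosen for the earlier successors of $t$, and a direct extension $T^u$ of $(T^t)_u$ which forces that some member of $\dot\calY$ is contained in $J_u$.

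The resulting $T^*\le T$ forces that for every $k>|s|$ there is $y_k\in\dot\calY$ with $y_k\subseteq J_{b\rest k}$. Let $U$ be small and $T'\le T^*$. Take $t\in T'$ extending the stem of $T'$ with $\ka_{|t|}>|U|$. Some immediate successor $u$ of $t$ in $T'$ satisfies $J_u\cap U=\emptyset$, and $T'_u$ forces $y_{|u|}\cap U=\emptyset$. Hence $T^*$ forces that $\{y_k\mid k>|s|\}$ is as required.
\end{proof}

The next lemma is a variant of the $\Delta$-system theorem for trees of Rubin and Shelah \cite{RS}.

\begin{lemma}\label{delta}
In $V$, let $T\in\bbL$ have stem $s$. For $s\subseteq t\in T$ and $n<\om$, let $Z^n_t\subseteq\la^+$ have size $\le\la_n$, with $Z^n_t\subseteq Z^n_u$ whenever $t\subseteq u$. Then there are a direct extension $T'$ of $T$ and small sets $R^n_t$ ($s\subseteq t\in T'$, $n\le|t|$) such that, for any $G$, the tree $T'$ forces over $V[G]$: for every small $U$ and $n<\om$ there is $k\ge\max(n,|s|)$ with
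\[
U\cap\bigcup_{l\ge|s|}Z^n_{b\rest l}\subseteq R^n_{b\rest k}.
\]
\end{lemma}
\begin{proof}
A \emph{label} for $t$ is a sequence $\seq{R^n_t\mid n\le|t|}$ with $Z^n_t\subseteq R^n_t\subseteq\la^+$ and $|R^n_t|\le\la_n$. Consider the following game in $V$. Player II begins with a label for $s$. When a labeled node $t$ of length $k$ has been reached, Player I plays $U\subseteq\la^+$ with $|U|\le\la_k^+$. Player II must answer with $i\notin U$ such that $t\cat i\in T$, and with a label for $t\cat i$ such that $R^n_{t\cat i}\cap U\subseteq R^n_t$ for all $n\le k$.

Suppose Player I has a winning strategy $\sigma$. Take a $\subseteq$-increasing sequence of models $N_k\prec\calH_\Theta$ ($k\ge|s|$) containing $\sigma$ and the given objects, such that $N_k$ has size $\la_k^+$, includes $\la_k^+$, and is closed under $\la_k$-sequences. Choose a branch $c$ through $T$ with $c(k)\notin N_k$ for all $k\ge|s|$. Since $\ka_k\subseteq N_{k+1}$, we have $c\rest k\in N_k$. Let Player II follow $c$, using the labels
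\[
R^n_{c\rest k}=N_k\cap\bigcup_{l\ge|s|}Z^n_{c\rest l}\qquad(n\le k).
\]
This is a label, because $Z^n_{c\rest k}$ belongs to $N_k$ and so is included in $N_k$. It belongs to $N_k$ by closure. Thus the set $U$ played by $\sigma$ at $c\rest k$ belongs to $N_k$, and hence $U\subseteq N_k$. It follows that $c(k)\notin U$ and $R^n_{c\rest(k+1)}\cap U\subseteq R^n_{c\rest k}$ for $n\le k$. So Player II can always move, a contradiction.

Therefore Player II has a winning strategy, and we use it to build $T'$ and its labels. At a node $t$ of length $k$ we choose successors $t\cat i_\xi$ by recursion on $\xi<\ka_k$, taking her answer to
\[
\{i_\zeta\mid\zeta<\xi\}\cup\bigcup\{R^n_{t\cat i_\zeta}\mid\zeta<\xi,\ n\le k\}.
\]
Then, for each $n\le k$, the sets $R^n_{t\cat i_\xi}\setminus R^n_t$ ($\xi<\ka_k$) are pairwise disjoint.

Now let $U$ be small, $n<\om$ and $T''\le T'$. Extending $T''$, we may assume that its stem $t$ satisfies $|t|\ge n$ and $\ka_{|t|}>|U|$. At every node $u\supseteq t$, discard those successors $u\cat i$ for which $R^n_{u\cat i}\setminus R^n_u$ meets $U$. At most $|U|$ successors are lost at each node, so we obtain a condition. It forces $U\cap R^n_{b\rest l}\subseteq R^n_t$ for all $l\ge|t|$, which gives the conclusion with $k=|t|$.
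\end{proof}

\begin{define}\label{complete}
In $V[G][b]$, a countable set $M\subseteq\la^+$ is \emph{complete} if $\gamma=\sup(M)$ is a limit ordinal of cofinality $\om$ in $V$, and there is a countable $J\subseteq\la^+$ such that:
\begin{enumerate}
\item For every small $U$ and $n<\om$ there is $\alpha\in J$ with $U\cap W_n(M)\subseteq x_\alpha$.
\item There are no $\delta\in S$ and $\alpha\in J$ with $\gamma\le\delta\le\alpha$.
\end{enumerate}
\end{define}

If $M$ is complete and $\delta\in S\setminus\sup(M)$, then taking $U=\ran(a_\delta)$ shows that $W_n(M)$ meets fewer than $\nu_\delta$ blocks of $a_\delta$. This corresponds to completeness in the sense of \cite{Usuba}. The uniformity in (1) will allow us to carry this property along an elementary embedding.

\begin{prop}\label{stat}
Let $E\subseteq\om_1$ be stationary in $V$. In $V[G][b]$, every function $F:[\la^+]^{<\om}\to\la^+$ has a complete closure point $M$ with $M\cap\om_1^V\in E$. In particular, $\om_1$ is preserved, and the complete sets $M$ with $M\cap\om_1\in E$ form a stationary subset of $[\la^+]^\om$.
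\end{prop}
\begin{proof}
Let $\dot F$ be a name for such a function, let $\seq{p,T}\in\bbP*\bbL$, and let $s$ be the stem of $T$. We may assume that the members of $E$ are infinite. For $\eta\in E$ fix an enumeration $\seq{\eta_k\mid k<\om}$ of $\eta$.

First work in $V[G]$, where $p\in G$, and view $\dot F$ as an $\bbL$-name. For $\eta\in E$ we define a game $\Gamma_\eta$, starting from $T_0=T$ and $y_0=\emptyset$. In round $k$, Player I plays ordinals $\zeta_k<\ka_{|s|+k}$ and $\gamma_k<\la^+$. Player II answers with $T_{k+1}\le T_k$ and a finite $y_{k+1}\subseteq\la^+$ such that:
\begin{enumerate}
\item[(a)] The stem of $T_{k+1}$ is the stem of $T_k$ followed by one ordinal $i>\zeta_k$.
\item[(b)] $y_k\cup\{\eta_k\}\subseteq y_{k+1}$, $\max(y_{k+1})>\gamma_k$, and $y_{k+1}\cap\om_1\subseteq\eta$.
\item[(c)] For each $z\subseteq y_k$, either $T_{k+1}\Vdash\dot F(z)\in y_{k+1}$, or no direct extension of $T_{k+1}$ decides $\dot F(z)$.
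\end{enumerate}

\begin{claim}
Player II has a winning strategy in $\Gamma_\eta$ for some $\eta\in E$.
\end{claim}
\begin{proof}
Otherwise Player I has a winning strategy $\sigma_\eta$ for each $\eta\in E$. We regard it as a function of the previous moves of Player II. Since $E$ is stationary in $V[G]$, there is a countable $N\prec\calH_\Theta$ containing $\seq{\sigma_{\eta'}\mid\eta'\in E}$ and the given objects, with $\eta=N\cap\om_1\in E$. We play against $\sigma_\eta$, keeping all moves of Player II in $N$.

Suppose her first $k$ moves have been made. Apply to them every $\sigma_{\eta'}$ that is defined there, and let $\zeta^*$ and $\gamma^*$ be the suprema of the two coordinates of the answers. Then $\zeta^*<\ka_{|s|+k}$, $\gamma^*<\la^+$, and both are in $N$. Working in $N$, extend the stem of $T_k$ by some $i>\zeta^*$. Then go through the finitely many $z\subseteq y_k$, passing to a direct extension which decides $\dot F(z)$ whenever there is one. Let $T_{k+1}$ be the result, and let $y_{k+1}$ be $y_k$ together with $\eta_k$, $\gamma^*+1$ and the decided values. This move lies in $N$, so $y_{k+1}\cap\om_1\subseteq\eta$ and the move is legal. Thus $\sigma_\eta$ is not winning.
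\end{proof}

Return to $V$. Take $p_0\le p$, $\eta\in E$ and a name $\dot\sigma$ such that $p_0$ forces that $\dot\sigma$ is winning for Player II in $\Gamma_\eta$. By recursion on $k$ we construct conditions $p_k$, of height $\gamma_k$, and level $|s|+k$ of a tree $T^*$ with stem $s$. To each node $t$ of this level we attach $k$ rounds of a play which $p_k$ forces to follow $\dot\sigma$. The last position $\seq{T^t,y^t}$ of this play will be such that $T^t$ has stem $t$. We start with $T^s=T$ and $y^s=\emptyset$.

Suppose stage $k$ is done. In an extension by a generic containing $p_k^+$, continue the play attached to $t$ by each move $\seq{\zeta,\gamma_k}$ with $\zeta<\ka_{|t|}$. By (a), the stems of the answers of $\dot\sigma$ form a set of $\ka_{|t|}$ immediate successors of $t$. Attach to each of them one continuation which produces it. Doing this for all $t$ of the level involves at most $\la$ objects of $V$. By Lemma \ref{closure}, some $p_{k+1}\le p_k^+$ decides all of them, and we take $\gamma_{k+1}$ above all the new sets $y^u$. This defines the next level.

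By Lemma \ref{closure}, $q=\bigcup_kp_k$ is a condition of height $\gamma=\sup_k\gamma_k$, and $\cf(\gamma)=\om$. The tree $T^*$ is a direct extension of $T$, and $T^*_t\le T^t$ for all $t\in T^*$ extending $s$. Let $\dot M$ name $\bigcup_{k\ge|s|}y^{b\rest k}$. By (b), $\seq{q,T^*}$ forces $\dot M\cap\om_1^V=\eta$ and $\sup(\dot M)=\gamma$.

It also forces that $\dot M$ is closed under $\dot F$. Indeed, let $q\in G$, and suppose $T''\le T^*$ forces $z\subseteq\dot M$, where $z$ is finite. Extend $T''$ so that it decides $\dot F(z)$ and its stem $t$ has a proper initial segment $t'\supseteq s$ with $z\subseteq y^{t'}$. Now $T''$ is a direct extension of $T^t$, so (c) gives $T^t\Vdash\dot F(z)\in y^t$.

Finally we arrange completeness. In $V$, apply Lemma \ref{delta} to $T^*$ and the sets $Z^n_t=W_n(y^t)$, computed from $q$. We obtain $T'$ and at most $\la$ small sets $R^n_t$, say $R^n_t=x_{\alpha(t,n)}$. Let $q'$ be $q$ with its height raised above $\gamma$ and all the $\alpha(t,n)$. Since $W_n(\dot M)$ is forced to equal $\bigcup_lZ^n_{b\rest l}$, the condition $\seq{q',T'}$ forces that
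\[
J=\{\alpha(b\rest k,n)\mid k\ge|s|,\ n\le k\}
\]
satisfies Definition \ref{complete} (1). It forces (2) because $q'$ has no ladders at or above $\gamma$.
\end{proof}

We now force along complete sets, in the manner of \cite{Usuba}. The poset itself is the usual one for shooting a chain through a stationary set (see \cite{FJ}).

\begin{define}
In $V[G][b]$, let $\bbC$ be the poset of all $\subseteq$-increasing continuous sequences of complete sets of countable successor length, ordered by end-extension.
\end{define}

\begin{lemma}\label{chain}
Let $H$ be $(V[G][b],\bbC)$-generic.
\begin{enumerate}
\item $\bbC$ adds no new $\om$-sequences, and every stationary subset of $\om_1$ from $V$ is stationary in $V[G][b][H]$.
\item $\bigcup H$ is a continuous chain $\seq{M_\xi\mid\xi<\om_1}$ of complete sets with union $\la^+$. In particular $\la^+$ has cofinality $\om_1$ in $V[G][b][H]$.
\item $V[G][b][H]$ has the avoidance property.
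\end{enumerate}
\end{lemma}
\begin{proof}
Work in $V[G][b]$. Let $N\prec\calH_\Theta$ be countable with $\bbC\in N$, and suppose $M=N\cap\la^+$ is complete. The complete sets are cofinal in $[\la^+]^\om$, so the union of an $N$-generic sequence is a chain of limit length with union $M$. Putting $M$ on top gives a lower bound. By Proposition \ref{stat} there are stationarily many such $N$ with $N\cap\om_1$ in any given stationary set from $V$. The lower bound decides every $\om$-sequence of ordinals named in $N$, and forces $N\cap\om_1$ into every club of $\om_1$ named in $N$. This proves (1).

By density the generic chain covers $\la^+$, so its length is $\om_1$. Each complete set is bounded in $\la^+$, and (2) follows.

For (3), let $r_0$ force that $\dot\calY$ is unbounded. Take $N$ as above containing $r_0$, $\dot\calY$ and the enumeration of the small sets. Let $\{\alpha_k\mid k<\om\}$ witness that $M$ is complete. We build an $N$-generic sequence $\seq{r_k\mid k<\om}$. Given $r_k$, the family of all $y$ which some extension of $r_k$ forces into $\dot\calY$ is unbounded and belongs to $N$. By Lemma \ref{avoid} and elementarity, it has a countable subfamily in $N$, hence included in $N$, with a member $y_k$ disjoint from $x_{\alpha_k}$. Choose $r_{k+1}\le r_k$ in $N$ which forces $y_k\in\dot\calY$ and lies in the $k$-th dense open set of $N$.

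A lower bound forces $\{y_k\mid k<\om\}\subseteq\dot\calY$. If $U$ is small, then $U\cap M\subseteq U\cap W_0(M)\subseteq x_{\alpha_k}$ for some $k$. As $y_k\subseteq M$, we get $U\cap y_k=\emptyset$.
\end{proof}

The last poset is modeled on the one behind Fact \ref{HJS}.

\begin{lemma}\label{thin}
In $V[G][b][H]$ there is a c.c.c.\ poset $\bbK$ which adds a set $A\subseteq\la^+$ of order type $\om_1$ having finite intersection with every small set.
\end{lemma}
\begin{proof}
Fix a cofinal $D\subseteq\la^+$ of order type $\om_1$. A condition is a pair $\seq{u,U}$ with $u\in[D]^{<\om}$ and $U$ small. Let $\seq{u',U'}\le\seq{u,U}$ if $u\subseteq u'$, $U\subseteq U'$ and $(u'\setminus u)\cap U=\emptyset$. Small sets are bounded in $\la^+$, so by density the union $A$ of the first coordinates in a generic filter is as required.

Let $\seq{u_\xi,U_\xi}$ ($\xi<\om_1$) be conditions. Conditions with the same first coordinate are compatible. So we may assume that the $u_\xi$ form a $\Delta$-system with root $u$, and that the sets $y_\xi=u_\xi\setminus u$ are non-empty. They form an unbounded family. By Lemma \ref{chain} (3), there is $\rho<\om_1$ such that each small set is disjoint from some $y_\zeta$ with $\zeta<\rho$. The set $\bigcup_{\zeta<\rho}U_\zeta$ is bounded in $\la^+$, so some $y_\xi$ with $\xi\ge\rho$ lies above it. Take $\zeta<\rho$ with $y_\zeta\cap U_\xi=\emptyset$. Then $\seq{u_\zeta\cup u_\xi,U_\zeta\cup U_\xi}$ extends both conditions.
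\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

We keep the setting of Section \ref{sec4}, and assume in addition that $\MM$ holds in $V$.

\begin{prop}\label{hit}
In $V[G]$, let $\seq{B_j\mid j<\om_2}$ be a sequence of unbounded subsets of $\la^+$. Then there are unboundedly many $\delta\in S$ such that $a_\delta$ has type $\om$ and $a_\delta(i,j)\in B_j$ for all $i<\om_1$ and $j<\om_2$.
\end{prop}
\begin{proof}
Let $p\in\bbP$ force that the sets $\dot B_j$ are unbounded. It suffices to find an extension of $p$ which forces that some $\delta\ge\hgt(p)$ is as stated.

By Lemmas \ref{chain} and \ref{thin}, $\bbQ=\bbP*\dot\bbL*\dot\bbC*\dot\bbK$ preserves stationary subsets of $\om_1$. Below $p$ it also forces:
\begin{itemize}
\item[$(\dagger)$] There are functions $v_i:\om_2^V\to\la^+$ ($i<\om_1$), each in $V$, with pairwise disjoint ranges, such that $v_i(j)\in B_j$ for all $i,j$, and each small set meets $\ran(v_i)$ for only finitely many $i$.
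\end{itemize}
To see this, choose in $V[G]$ functions $w_\alpha\in\prod_{j<\om_2}B_j$ ($\alpha<\la^+$) with pairwise disjoint ranges. Each of them is in $V$. If $U$ is small, then so is $\{\alpha\mid\ran(w_\alpha)\cap U\ne\emptyset\}$. Hence the $w_\alpha$ with $\alpha\in A$ are as required, where $A$ is the set added by $\bbK$.

Apply Fact \ref{MM} (2) to $\bbQ$ below $p$. We obtain $N\prec\calH_\Theta$ containing all the objects fixed so far, and a filter. Let $\pi:\bar N\to N$ be the inverse of the transitive collapse. The filter induces an $\bar N$-generic filter $\bar g$ on $\pi^{-1}(\bbQ)$, and $\bar N[\bar g]$ is a set in $V$. We put bars on the objects of $\bar N[\bar g]$ which correspond to those of Section \ref{sec4} and $(\dagger)$. Note that $\om_1^{\bar N[\bar g]}=\om_1$. Let
\[
\delta=\sup(N\cap\la^+),\qquad q=\bigcup\{\pi(\bar p)\mid\bar p\in\bar G\}.
\]
Then $q$ is a ladder system with $\dom(q)\subseteq\delta$, and $q\rest\gamma$ is $\om$-free for every $\gamma<\delta$. We compute the sets $W^\beta_n$ from $q$. If $\beta=\pi(\bar\beta)$, then $W^\beta_n=\pi(\bar W^{\bar\beta}_n)$, since $\bar W^{\bar\beta}_n$ is determined by a single condition in $\bar G$.

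\begin{claim}
$q$ is $\om$-free.
\end{claim}
\begin{proof}
We apply Lemma \ref{limit} to the sets $M_\xi=\pi``\bar M_\xi$ ($\xi<\om_1$). They form a continuous chain with union $N\cap\la^+$. The ordinal $\bar\gamma_\xi=\sup(\bar M_\xi)$ has cofinality $\om$ in $\bar N$, so $\gamma_\xi=\sup(M_\xi)$ equals $\pi(\bar\gamma_\xi)$. In particular $\gamma_\xi<\delta$, and condition (1) of the lemma holds.

For condition (2), fix $\xi$, $n$ and $\varepsilon\in\dom(q)\setminus\gamma_\xi$. The ordinal $\varepsilon$ need not be in $N$. However, there are $\beta'\in N\cap\la^+$ and $m<\om$ with $\varepsilon\in e^{\beta'}_m$. Then $\ran(q(\varepsilon))\subseteq W^{\beta'}_m=\pi(\bar U)$ for a small set $\bar U$ of $\bar N$. Since $\bar M_\xi$ is complete, there is $\bar\alpha$ such that:
\begin{itemize}
\item $\bar U\cap\bar W^{\bar\beta}_n\subseteq\bar x_{\bar\alpha}$ for every $\bar\beta\in\bar M_\xi$.
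\item A condition $\bar p\in\bar G$ of height $>\bar\alpha$ has no ladder on any ordinal in $[\bar\gamma_\xi,\bar\alpha]$.
\end{itemize}
Let $\alpha=\pi(\bar\alpha)$. Applying $\pi$ to the first statement for each $\bar\beta$ separately, we get $\ran(q(\varepsilon))\cap W_n(M_\xi)\subseteq x_\alpha$. Applying $\pi$ to the second, we get $\dom(q)\cap[\gamma_\xi,\alpha]=\emptyset$, and so $\alpha<\varepsilon$. Since $q(\varepsilon)$ is a ladder on $\varepsilon$, the set $W_n(M_\xi)$ meets fewer than $\nu_\varepsilon$ of its blocks.
\end{proof}

Thus $q$, with height $\delta$, is a condition below $p$ and below every $\pi(\bar p)$ with $\bar p\in\bar G$. Define
\[
a(i,j)=\pi(\bar v_i)(j)\qquad(i<\om_1,\ j<\om_2).
\]
Each block $a[i]$ is a bounded subset of $\la^+$ which belongs to $N$, so $a[i]\subseteq\delta$. The blocks are pairwise disjoint by elementarity. If $\alpha<\delta$, then by \eqref{cover} there is a small $U\in N$ with $x_\alpha\subseteq U$. Now $a[i]$ meets $U$ exactly when $\ran(\bar v_i)$ meets $\pi^{-1}(U)$, and this happens for only finitely many $i$. Hence $a$ is a ladder of type $\om$ on $\delta$.

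For each $i$, some condition in $\bar G$ forces over $\bar N$ that $\bar v_i(j)\in\bar B_j$ for all $j$. Therefore $q$ forces $a(i,j)\in\dot B_j$ for all $i<\om_1$ and $j<\om_2$, and $q\cat a$ is the desired extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{closure}, $V[G]$ has the same cardinals as $V$ and satisfies $2^\theta=\theta^+$ for all $\theta\ge\om_1$. Force over $V[G]$ with $\coll(\om_1,\om_2)$, the poset of countable partial functions from $\om_1$ to $\om_2$. Let $g:\om_1\to\om_2^V$ be the generic surjection. This poset is $\sigma$-closed and has size $\om_2$. So it collapses only $\om_2$, and GCH holds in $V[G][g]$.

Let $S_0$ be the set of all $\delta\in S$ for which $a_\delta$ has type $\om$. In $V[G][g]$, let $X$ be the graph on $\la^+$ in which each $\delta\in S_0$ is joined to the ordinals $a_\delta(i,g(i))$, $i<\om_1$. The natural order of $\la^+$ shows that $\col(X)\le\om_2$.

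A subgraph of size $<\la^+$ is contained in some $\gamma<\la^+$. Take finite exceptional sets $I_\delta$ ($\delta\in S_0\cap\gamma$) witnessing $\om$-freeness. For $v<\gamma$ let
\[
f(v)=\{\delta\in S_0\cap\gamma\mid v\in a_\delta[i]\text{ for some }i\notin I_\delta\}\cup\{a_v(i,g(i))\mid i\in I_v\},
\]
where the second set is omitted if $v\notin S_0$. Each $f(v)$ is finite. For every edge $\{u,v\}\subseteq\gamma$ we have $u\in f(v)$ or $v\in f(u)$. Hence the subgraph has countable coloring number by Fact \ref{EH}.

It remains to prove $\Chr(X)>\om_1$, for which we argue in the style of Hajnal and M\'at\'e \cite{HM}. Suppose that, in $V[G]$, a condition $r_0\in\coll(\om_1,\om_2)$ forces that $\dot c:\la^+\to\om_1$ is a good coloring of $X$. The sets
\[
B_{r,\xi}=\{\alpha<\la^+\mid r\Vdash\dot c(\alpha)=\xi\}\qquad(r\le r_0,\ \xi<\om_1)
\]
cover $\la^+$, and there are at most $\om_2$ of them. List the unbounded ones as $\seq{B_j\mid j<\om_2}$, with repetitions if necessary. Take $\delta$ as in Proposition \ref{hit} above all the bounded ones. Then $\delta\in B_j=B_{r,\xi}$ for some $j$, $r$ and $\xi$. Choose $i\notin\dom(r)$ and extend $r$ to force $\dot g(i)=j$. This extension forces that $\delta$ and $a_\delta(i,j)\in B_j$ are adjacent and both have color $\xi$, a contradiction.

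So $\Chr(X)=\List(X)=\col(X)=\om_2$ in $V[G][g]$. For the last assertion of the theorem, use Fact \ref{MM} (1) and take $\la=\aleph_\om$, which is still $\aleph_\om$ after the collapse.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec6}

Martin's Maximum is of no help when $\mu>\om$. Instead we obtain freeness in two stages. We first force $\ka$-freeness for a supercompact $\ka$, and then pass to a generic subgraph by a $\ka$-c.c.\ forcing.

Let $\mu$ be regular and $\ka>\mu$ supercompact. By Fact \ref{sc} (1), we may assume that $\ka$ stays supercompact under $\ka$-directed closed forcing, and that $2^\theta=\theta^+$ for all $\theta\ge\ka$. Let $\la=\ka^{+\mu}$, so that $\cf(\la)=\mu$ and $\la^{<\mu}=\la$. We use Section \ref{sec3} with $\la_0=\chi=\ka$. Let $G$ be $(V,\bbP_\ka)$-generic. By Lemma \ref{closure} (3), $\ka$ is supercompact in $V[G]$.

\begin{lemma}\label{type}
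In $V[G]$ there is a singular cardinal $\nu<\ka$ with $\cf(\nu)=\mu$ and $\nu^{<\mu}=\nu$ such that $\{\delta\in S\mid a_\delta\text{ has type }\nu\}$ is stationary in $\la^+$.
\end{lemma}
\begin{proof}
Let $p$ force that $\dot C$ is a club in $\la^+$. It suffices to find $q'\le p$ which forces that some $\delta\in\dot C$ carries a ladder whose type is a cardinal $\nu$ of the stated kind. For then the set of such $\delta$ is forced to be stationary, and there are at most $\ka$ possible types.

We may assume $p\in G$. In $V[G]$, take $\pi:V_{\bar\Theta}\to V_\Theta$ as in Fact \ref{sc} (2) such that $N=\ran(\pi)$ contains $\mu$, $p$, $G$, the objects fixed in Section \ref{sec3}, and the relation $\{\seq{p',\beta}\mid p'\Vdash\beta\in\dot C\}$. Then $\pi$ is the identity on $\mu+1$. The cardinal $\nu=\pi^{-1}(\la)$ is of the stated kind, and $\pi(\nu^+)=\la^+$.

Let $\delta=\sup(N\cap\la^+)$, and put $a(i,j)=\pi(i)$ for $i<\nu^+$ and $j<\om_2$. We have $a\in V$ by Lemma \ref{closure}. If $\alpha<\delta$, then by \eqref{cover} $x_\alpha$ is contained in a small $U\in N$, and $\{i\mid\pi(i)\in U\}=\pi^{-1}(U)$ has size $<\nu$. So $a$ is a ladder of type $\nu$ on $\delta$.

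Let $q$ be the condition of height $\delta$ in $G$. It extends every member of $G\cap N$. By elementarity it forces that $\dot C$ is unbounded in $\delta$, and hence that $\delta\in\dot C$. Thus $q'=q\cat a$ is as required.
\end{proof}

Fix such a $\nu$. Let $S^*$ be the set of all $\delta\in S$ such that $a_\delta$ has type $\nu$ and $\ran(a_\varepsilon)\in\{x_\alpha\mid\alpha<\delta\}$ for every $\varepsilon\in S\cap\delta$. The second requirement holds on a club, so $S^*$ is stationary.

Force over $V[G]$ with the poset of Fact \ref{HJS}. Let $V_1$ be the extension and $A\subseteq\nu^+$ the set added. In $V_1$ the cardinal $\ka$ is inaccessible and $S^*$ is stationary. Put
\[
A_\delta=\{a_\delta(i,0)\mid i\in A\}\quad(\delta\in S^*),\qquad A_v=\emptyset\quad(v\in\la^+\setminus S^*).
\]
Every set of fewer than $\nu$ indices from $V[G]$ meets $A$ in fewer than $\mu$ points. Hence the following hold in $V_1$:
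\begin{enumerate}
\item[(A1)] $A_\delta\in[\delta]^{\mu^+}$ for $\delta\in S^*$, and $|A_u\cap A_v|<\mu$ for $u\ne v$.
\item[(A2)] For every $\gamma<\la^+$ there are sets $I^\gamma_v\in[A_v]^{<\mu}$ ($v<\gamma$) such that each ordinal belongs to $A_v\setminus I^\gamma_v$ for fewer than $\ka$ many $v<\gamma$.
\end{enumerate}

Work in $V_1$. Let $Y$ be the graph on $\la^+$ in which each $v$ is joined to the members of $A_v$. For $v<\gamma<\la^+$ let
\[
F_\gamma(v)=A_v\cup\{\delta<\gamma\mid v\in A_\delta\setminus I^\gamma_\delta\},
\]
a subset of $\gamma$ of size $<\ka$. A \emph{$\gamma$-witness} for a subgraph $\seq{D,\calE}$ of $Y$ is a function $f$ on $D\cap\gamma$ such that $f(v)\in[F_\gamma(v)]^{<\mu}$ for all $v$, and $u\in f(v)$ or $v\in f(u)$ whenever $\{u,v\}\in\calE$ and $u,v<\gamma$.

\begin{lemma}\label{ext}
Let $\seq{D,\calE}$ be a subgraph of $Y$ of size $\le\mu$, and let $D_0\subseteq D$. Suppose each $v\in D\setminus D_0$ has fewer than $\mu$ many $\calE$-neighbors in $D_0$, and all of them belong to $A_v$. Then every $\gamma$-witness for $\seq{D_0,\calE\cap[D_0]^2}$ extends to a $\gamma$-witness for $\seq{D,\calE}$.
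\end{lemma}
\begin{proof}
Well-order $(D\setminus D_0)\cap\gamma$ in type $\le\mu$. For $v$ in this set, let $f(v)$ consist of the $\calE$-neighbors of $v$ in $D_0$, the members of $I^\gamma_v$, and the predecessors of $v$ in the well-ordering which belong to $F_\gamma(v)$. Consider an edge $\{\alpha,\delta\}\subseteq\gamma$ with $\alpha\in A_\delta$ and both ends outside $D_0$. If $\alpha\in I^\gamma_\delta$, then $\alpha\in f(\delta)$. Otherwise $\alpha\in F_\gamma(\delta)$ and $\delta\in F_\gamma(\alpha)$, so the earlier of the two belongs to the value of $f$ at the later. The remaining edges are clearly taken care of.
\end{proof}

\begin{define}
A condition $r\in\bbB$ consists of a subgraph $\seq{D_r,\calE_r}$ of $Y$ of size $\le\mu$, a set $\Gamma_r\in[\la^+]^{\le\mu}$, and a $\gamma$-witness $f^r_\gamma$ for $\seq{D_r,\calE_r}$ for each $\gamma\in\Gamma_r$. Let $r'\le r$ if $D_r\subseteq D_{r'}$, $\calE_r\subseteq\calE_{r'}$, $\Gamma_r\subseteq\Gamma_{r'}$, and $f^r_\gamma\subseteq f^{r'}_\gamma$ for all $\gamma\in\Gamma_r$.
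\end{define}

As in \cite[Section 5]{Usuba}, the chain condition rests on two facts: the values of the conditions are confined to sets given in advance, and few vertices have many neighbors in a fixed set.

\begin{lemma}\label{B}
\begin{enumerate}
\item $\bbB$ is $\mu^+$-closed.
\item For $v,\gamma<\la^+$, the conditions $r$ with $v\in D_r$ and $\gamma\in\Gamma_r$ are dense.
\item For $\delta\in S^*$ and $Z\in[\la^+]^{\le\mu}$, the conditions in which $\delta$ has a neighbor in $A_\delta\setminus Z$ are dense.
\item Among any $\ka$ conditions there are $\ka$ pairwise compatible ones.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take unions. For (2), add $v$ as an isolated vertex if it is new, and obtain a $\gamma$-witness from Lemma \ref{ext} with $D_0=\emptyset$.

(3). Let $\delta\in D_r$. As $|A_\delta|=\mu^+$, we can choose $\alpha\in A_\delta$ outside $Z\cup D_r$ and outside $I^\gamma_\delta$ for all $\gamma\in\Gamma_r$ above $\delta$. Add the vertex $\alpha$ and the edge $\{\alpha,\delta\}$. For $\gamma\in\Gamma_r$, put $f_\gamma(\alpha)=\{\delta\}$ if $\delta<\gamma$, and $f_\gamma(\alpha)=\emptyset$ if $\alpha<\gamma\le\delta$.

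(4). Since $\ka$ is inaccessible, we may assume that the sets $D_r$ and the sets $\Gamma_r$ form $\Delta$-systems with roots $D^*$ and $\Gamma^*$. There are fewer than $\ka$ possibilities for $\calE_r\cap[D^*]^2$ and $\seq{f^r_\gamma\rest D^*\mid\gamma\in\Gamma^*}$, because each $F_\gamma(v)$ has size $<\ka$. So we may assume that these do not depend on $r$. By (A1), the set
\[
Z=\bigcup_{\delta\in D^*}A_\delta\ \cup\ \{v\mid|A_v\cap D^*|\ge\mu\}
\]
has size $\le2^\mu<\ka$. Discarding fewer than $\ka$ conditions, we may also assume that every $D_r\setminus D^*$ is disjoint from $Z$.

Let $r$ and $r'$ be two of the remaining conditions, and consider the graph $\seq{D_r\cup D_{r'},\calE_r\cup\calE_{r'}}$. For $\gamma\in\Gamma^*$, the function $f^r_\gamma\cup f^{r'}_\gamma$ is a $\gamma$-witness for it. Let $\gamma\in\Gamma_r\setminus\Gamma^*$. The graph induced on $D_r$ is $\seq{D_r,\calE_r}$. If $v\in D_{r'}\setminus D^*$, then its neighbors in $D_r$ lie in $D^*$. Since $v\notin Z$, they lie in $A_v\cap D^*$, which has size $<\mu$. So $f^r_\gamma$ extends to a $\gamma$-witness by Lemma \ref{ext}. The case $\gamma\in\Gamma_{r'}\setminus\Gamma^*$ is symmetric. This gives a common extension of $r$ and $r'$.
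\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Force over $V_1$ with the product of $\bbB$ and the Levy collapse $\coll(\mu^+,{<}\ka)$. By Lemma \ref{B} this product is $\mu^+$-closed and $\ka$-c.c. So in the extension $\ka=\mu^{++}$, $\la^+=\mu^{+\mu+1}$, and $S^*$ is stationary. Every step of the whole construction was $\mu$-closed.

Let $X$ be the graph on $\la^+$ whose edges are those appearing in the generic filter on $\bbB$. For $\gamma<\la^+$, the union of the functions $f^r_\gamma$ and Fact \ref{EH} show that the subgraph induced on $\gamma$ has coloring number $\le\mu$. Hence so does every subgraph of size $<\la^+$. The natural order of $\la^+$ gives $\col(X)\le\mu^{++}$.

Suppose $\col(X)\le\mu^+$, and let $f:\la^+\to[\la^+]^{\le\mu}$ be given by Fact \ref{EH}. Take $\delta\in S^*$ such that $f(\alpha)\subseteq\delta$ for all $\alpha<\delta$. The set $f(\delta)$ is in $V_1$, so by Lemma \ref{B} (3), $\delta$ has a neighbor $\alpha<\delta$ outside $f(\delta)$. Then $\delta\in f(\alpha)\subseteq\delta$, which is impossible. Therefore $X$ is $(\mu,\mu^{++})$-coloring.
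\end{proof}

We close with two cases which our theorems do not cover.

\begin{question}
Let $\mu$ be regular and uncountable. Is GCH consistent with the existence of a $(\mu,\mu^{++})$-coloring graph? Can such a graph have chromatic number $\mu^{++}$?
\end{question}

\begin{question}
Can the bound $\mu^{++}$ be attained for every singular cardinal $\mu$?
\end{question}

\end{document}
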